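\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\def\A{{\cal A}} \def\B{{\cal B}} \def\D{{\cal D}} \def\E{{\cal E}}
\def\H{{\cal H}} \def\K{{\cal K}} \def\V{{\cal V}} \def\Y{{\cal Y}}
\def\Sm{{\cal S}} \def\R{\mathbb R} \def\C{\mathbb C} \def\M{\mathbb M}
\def\MI{\mathsf I} \def\J{\mathsf J}
\def\Diff{\mathrm{Diff}} \def\Vir{\mathrm{Vir}} \def\id{\mathrm{id}}
\def\la{\langle} \def\ra{\rangle}

\title{On the rate of singular limits of relative entropies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Xu proved that a relative entropy attached to a subnet $\B$ of a conformal net $\A$ tends to $\ln[\A:\B]$ when two intervals come together. We find the exact coefficient of its logarithmic divergence for all $\A$ and $\B$. It is given by the central charges of the dual nets, which we prove to be conformal. We also prove a double logarithmic law for orbifolds, and extend Xu's limit to all M\"obius nets and all normal states.
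\end{abstract}

\section{Introduction}

Relative entropy measures entanglement in quantum field theory without a cutoff, and in conformal field theory its singular limits detect algebraic invariants; see \cite{LX}, \cite{X1}, \cite{X2}, \cite{X3}, and \cite{CHMP} for the physics. Our notation is explained in Section \ref{prelim}.

Let $\A$ be a conformal net with vacuum state $\omega$, and let $\B\subset\A$ be a subnet. Take two intervals at distance $\epsilon$, and let $E$ be the conditional expectation onto $\B$, applied in one of them. Longo and Xu (Th.\ 4.4 of \cite{LX}) showed that $S(\omega,\omega\cdot E)\to\ln[\A:\B]$ as $\epsilon\to0$ when $\B$ is strongly additive and of finite index. Xu (Th.\ 3.2 of \cite{X2}) removed both conditions. For infinite index his theorem says that the entropy diverges, but not how fast.

This entropy is the difference of the mutual informations of $\A$ and $\B$. Using the trace class theorem of Henriques and Tener \cite{HT}, Xu \cite{X3} recently proved that mutual information is always finite. He also proved that it grows like $\frac c6\ln\frac1\epsilon$ for completely rational nets, and found the constant term. Kudler-Flam \cite{KF} showed that the coefficient of the logarithm exists, and asked for a proof that it is $c/6$ for irrational theories too.

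Our main result, Th.\ \ref{rate}, is that for every conformal net and every subnet
\[
S(\omega,\omega\cdot E)=\Big(\frac{\hat c_\A-\hat c_\B}{6}+o(1)\Big)\ln\frac1\epsilon .
\]
Here $\hat c_\A$ is the central charge of the \emph{dual} net of $\A$. For this to make sense we prove in Th.\ \ref{dual} that the dual net of a conformal net is conformal, which had been left open even for Virasoro nets (cf.\ \cite{We} and \S3.2 of \cite{Ta}). We have $\hat c_\A=c$ exactly when $\A$ is strongly additive. So for chiral nets the expected coefficient $c/6$ is correct under strong additivity and wrong otherwise. For $\Vir_c$ with $c>1$ the coefficient is $1/6$.

Two further theorems complement this. Th.\ \ref{limit} proves the limit $\ln[\A:\B]$ for every normal state, with neither diffeomorphism covariance nor the split property. Th.\ \ref{orb} treats $\B=\A^G$, where $G$ is a compact Lie group generated by currents. There the entropy is $\frac{\dim G}{2}\ln\ln\frac1\epsilon+O(1)$, as expected from the count of charge fluctuations and the $U(1)$ example in \cite{CHMP}. For other inclusions of infinite index with $\hat c_\A=\hat c_\B$ we do not determine the exact order of growth.

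The proof of Th.\ \ref{rate} has two parts. The coefficient depends only on the algebras of half-lines, which $\A$ shares with its strongly additive dual. We first split the stress tensor of $\A$ into a stress tensor of the dual net and the derivative of a current. We then compute the coefficient of a strongly additive net. For this we bound derivatives of relative entropies by energies, following Wall \cite{Wa} and Ceyhan and Faulkner \cite{CF}, and lower the energies by diffeomorphisms, following Fewster and Hollands \cite{FH}. Strong additivity and a continuity argument in the manner of \cite{AF}, \cite{Sh} show that the resulting bound is sharp.

\section{Preliminaries}\label{prelim}

\subsection{Relative entropy}

We write $S(\psi,\phi)$ for Araki's relative entropy of normal states. For an unnormalized positive $\psi$ we put $S(\psi,\phi)=\psi(1)S(\psi/\psi(1),\phi)$. The mutual information of a state $\psi$ on $N_1\otimes N_2$ with marginals $\psi_1,\psi_2$ is $\MI(N_1:N_2)=S(\psi,\psi_1\otimes\psi_2)$. We denote the $k\times k$ matrices by $\M_k$. A \emph{matrix subalgebra} is a unital copy of some $\M_k$.

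\begin{theorem}\label{std}
(1) $S$ decreases under restriction, and it converges along an increasing family of subalgebras with dense union.

(2) If $\phi\ge\mu\phi_1$, then $S(\psi,\phi)\le S(\psi,\phi_1)-\ln\mu$.

(3) $S(\psi,\phi_1\otimes\phi_2)=S(\psi_1,\phi_1)+S(\psi_2,\phi_2)+\MI(N_1:N_2)$.

(4) Put $h(p,q)=(p+q)\ln(p+q)-p\ln p-q\ln q$. For positive $\psi,\chi$,
\[
S(\psi+\chi,\phi)\le S(\psi,\phi)+S(\chi,\phi)\le S(\psi+\chi,\phi)+h(\psi(1),\chi(1)).
\]

(5) For hyperfinite $N$, $\MI(N:\M_k)$ is at most $2\ln k$ and is norm continuous in the state.
\end{theorem}

For (1)--(4) see Chapter 5 of \cite{OP}; (4) is Donald's identity combined with (2). Part (5) follows from (1) and the matrix case \cite{AF}, where the modulus of continuity depends only on $k$.

The relative entropy of two states of a $C^*$-algebra is that of their normal extensions to the bidual. Kosaki's variational formula (Th.\ 5.11 of \cite{OP}) computes it on any dense unital $*$-subalgebra. The formula shows that $S$ is lower semicontinuous for pointwise convergence on that subalgebra.

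We also need the following sum rule (Lemma 1 of \cite{CF}).

\begin{theorem}\label{sum}
Let $M_x=e^{ixP}M_0e^{-ixP}$ be the decreasing family of algebras of a half-sided modular inclusion, with $P\ge0$ and invariant vector state $\omega$. For a vector $\xi$, let $D(x)$ and $\bar D(x)$ be $S(\omega_\xi,\omega)$ computed on $M_x$ and on $M_x'$. If these and $\la\xi,P\xi\ra$ are finite, then
\[
D(x)-D(y)+\bar D(y)-\bar D(x)=2\pi(y-x)\la\xi,P\xi\ra .
\]
\end{theorem}

\subsection{Nets and subnets}

A \emph{M\"obius net} assigns von Neumann algebras $\A(I)$ on a Hilbert space $\H$ to the intervals of $S^1=\R\cup\{\infty\}$. It is isotone, local, and covariant under a positive energy representation $U$ of the M\"obius group, with a cyclic invariant unit vector $\Omega$ that is unique up to a phase. It is \emph{conformal} if $U$ extends to a projective representation of $\Diff(S^1)$ which acts covariantly, with $U(\gamma)\in\A(I)$ whenever $\gamma$ is the identity on the complementary interval $I'$. It is \emph{strongly additive} if $\A(I)=\A(I_1)\vee\A(I_2)$ whenever $I_1,I_2$ are obtained by deleting a point from $I$.

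We use freely the Reeh--Schlieder and Bisognano--Wichmann theorems, Haag duality, and continuity of $\A(I)$ from inside and outside (cf.\ \cite{GL}, \cite{CKLW}). The local algebras of a nontrivial net are type III factors. The only eigenvectors of the dilations $u\mapsto su$ are the multiples of $\Omega$. The corresponding automorphisms $\delta_s$ satisfy $\delta_s(x)\to\omega(x)1$ weakly as $s\to0$, if $x$ is localized in a bounded interval. A conformal net is split \cite{MTW}, so its local algebras are hyperfinite.

A \emph{subnet} is an isotone M\"obius covariant family $\B(I)\subset\A(I)$. There is a consistent covariant family of $\omega$-preserving conditional expectations $E:\A(I)\to\B(I)$ \cite{Lo}, whose index is $[\A:\B]$. The number $\lambda=[\A:\B]^{-1}$ is the best constant in the Pimsner--Popa inequality $E(y)\ge\lambda y$, $y\ge0$ (cf.\ \S2.1 of \cite{X2}). Since $E\otimes\id_{\M_k}$ has the same index, $E-\lambda\,\id$ is completely positive. A subnet of a conformal net is a conformal net on its own vacuum space (cf.\ \cite{We} and \S3.4 of \cite{CKLW}).

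The \emph{dual net} $\hat\A$ is a strongly additive M\"obius net on $\H$ with vacuum $\Omega$ (\S1 of \cite{GLW}). It equals $\A$ on half-lines, and
\[
\hat\A(a,b)=\A(a,\infty)\cap\A(-\infty,b)\supset\A(a,b).
\]
Its M\"obius representation $V$ agrees with $U$ on translations and dilations. The net $\A$ is strongly additive if and only if $\hat\A=\A$, or equivalently $V=U$.

Let $L_0$ be the generator of rotations and $\H^\infty$ the intersection of the domains of its powers. Let $\Sm(I)$ consist of the $y$ which lie in some $\A(I_0)$ with $\bar I_0\subset I$ and have a norm smooth M\"obius orbit.

\begin{lemma}\label{smooth}
$\Sm(I)$ is a strongly dense $*$-subalgebra of $\A(I)$ which is spanned by its unitaries and preserves $\H^\infty$. The space $\Sm(I)\Omega$ is a core for $(1+L_0)^s$ for all $s\ge0$.
\end{lemma}
\begin{proof}
The first sentence follows from smoothing, holomorphic functional calculus and the Leibniz rule. Let $\eta$ be orthogonal to $(1+L_0)^s\Sm(I)\Omega$, and let $y\in\Sm(I)$. The function $\la\eta,e^{i\theta L_0}(1+L_0)^sy\Omega\ra$ vanishes for small $\theta$, hence for all $\theta$ because $L_0\ge0$. So each spectral component of $\eta$ is orthogonal to the dense space $\Sm(I)\Omega$, and $\eta=0$.
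\end{proof}

\subsection{A result on the stress tensor}

Let $\A$ be conformal with central charge $c$. The following facts can be found in \cite{FH} and \cite{CKLW}. For a smooth real vector field $f(u)\partial_u$ on $S^1$, the stress tensor $T(f)$ is essentially self-adjoint on $\H^\infty$, and $e^{isT(f)}$ implements the flow of $f$. The generator of translations is $P=T(1)$, and $0\le P\le2L_0$. For $f\in C_c^\infty(\R)$,
\begin{equation}\label{two}
\|T(f)\Omega\|^2=\frac{c}{48\pi^2}\int_0^\infty p^3|\tilde f(p)|^2dp,\qquad \tilde f(p)=\int f(u)e^{ipu}du .
\end{equation}
For $\xi\in\H^\infty$ we have $\la\xi,T(f)\xi\ra=\int fT_\xi$, where the function $T_\xi(u)$ is smooth and $O(u^{-4})$. If $\gamma$ is a compactly supported diffeomorphism of $\R$, then $U(\gamma)$ preserves $\H^\infty$ and
\begin{equation}\label{schw}
T_\xi(u)=\gamma'(u)^2\,T_{U(\gamma)\xi}(\gamma(u))+\frac c{12\pi}\frac{g''(u)}{g(u)}\|\xi\|^2,\qquad g=(\gamma')^{-1/2}.
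\end{equation}
A \emph{profile} is a Lipschitz function $g\ge0$ which is constant near $+\infty$ and near $-\infty$. Put
\[
\E_\xi(g)=2\pi\int g^2T_\xi+\frac c6\|\xi\|^2\int(g')^2 .
\]
The next lemma is essentially the argument of \cite{FH}.

\begin{lemma}\label{stretch}
For each profile $g$ there are compactly supported diffeomorphisms $\gamma_n$ such that $2\pi\la U(\gamma_n)\xi,PU(\gamma_n)\xi\ra\to\E_\xi(g)$ for all $\xi\in\H^\infty$. If $g=1$ on a given half-line, the $\gamma_n$ can be taken to be the identity there.
\end{lemma}
\begin{proof}
Suppose that $g$ is smooth, positive and equal to $1$ off a compact set, and that $\int(g^{-2}-1)=0$. Then $g=(\gamma')^{-1/2}$ with $\gamma$ compactly supported. Integrating (\ref{schw}) against $g^2$ gives equality with $\gamma_n=\gamma$.

In general replace $g$ by $\max(g,1/n)$, bring it linearly back to $1$ over long distant intervals, and smooth it. Then add a distant bump, long and low, to make the integral vanish. All this can be done off the given half-line. The resulting functions converge to $g$ boundedly and pointwise, and their derivatives converge in $L^2$. Hence $\E_\xi$ converges.
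\end{proof}

In particular $\E_\xi(g)\ge0$. Taking $g^2=1\pm f/(2\|f\|_{C^1})$ we get, for bounded $I$,
\begin{equation}\label{form}
|\la\xi,T(f)\xi\ra|\le C_I\|f\|_{C^1}\la\xi,(1+P)\xi\ra,\qquad f\in C_c^\infty(I),\ \xi\in\H^\infty .
\end{equation}

\section{Singular limits}\label{sin}

Let $\B$ be a subnet of a nontrivial M\"obius net $\A$, and let $\psi$ be a normal state of $B(\H)$. For intervals $K_1,K_2$ with $K_1\cap K_2=\emptyset$, define two states of $\A(K_1)\otimes_{\max}\A(K_2)$ by
\[
x\otimes y\mapsto\psi(xy),\qquad x\otimes y\mapsto\psi(xE(y)).
\]
Denote their relative entropy by $S_\psi(K_1,K_2)$. If $\A$ is split and the closures of the intervals are disjoint, this is the entropy $S(\psi,\psi\cdot E)$ on $\A(K_1)\vee\A(K_2)$ considered in \cite{X2}. Both states are normal in each variable, so $S_\psi$ is increasing and continuous from inside in the intervals.

As in \cite{X2}, let $I_1,I_2$ be obtained by deleting a point from an interval. Let $J_n$ be intervals increasing to $I_2$ whose distance $\epsilon_n$ from $I_1$ on the circle is positive.

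\begin{theorem}\label{limit}
For every M\"obius net $\A$, subnet $\B$ and normal state $\psi$,
\[
\lim_{n\to\infty}S_\psi(I_1,J_n)=\ln[\A:\B].
\]
\end{theorem}
\begin{proof}
Let $\lambda=[\A:\B]^{-1}$. Complete positivity of $E-\lambda\,\id$ and Th.\ \ref{std}(2) give $S_\psi\le-\ln\lambda$.

We first prove the opposite inequality for $S_\omega(\R_-,\R_+)$. Put $M=\A(\R_+)$ and $\mathfrak C=M'\otimes_{\max}M$, and call the two states $\omega$ and $\phi$. Since $M$ is a factor, $\mathfrak C$ acts irreducibly on $\H$. So $B(\H)$ is a direct summand of $\mathfrak C^{**}$, on which $\phi$ is given by a positive trace class operator $\rho$. The dilations act on $\mathfrak C$, preserve $\phi$, and are unitarily implemented on $\H$. Hence they commute with $\rho$. The nonzero eigenvalues of $\rho$ have finite multiplicity, so their eigenspaces are spanned by eigenvectors of the dilations. Thus $\rho=\mu p$, where $p$ is the projection onto $\C\Omega$ and $\mu\ge0$.

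Restricting to the algebra generated by $p$ gives $S(\omega,\phi)\ge-\ln\mu$. Also $\phi\ge\mu\omega$. Evaluating on $x^*x\otimes y$ gives
\[
\la x\Omega,E(y)x\Omega\ra\ge\mu\la x\Omega,yx\Omega\ra,\qquad x\in M',\ y\in M_+ .
\]
So $E(y)\ge\mu y$, whence $\mu\le\lambda$ and $S_\omega(\R_-,\R_+)\ge-\ln\lambda$.

In general we may assume $I_1=(-1,0)$ and $I_2=(0,1)$, the mirror case being identical. Fix $k>1$, and put $K_1=(-k,0)$ and $K_2=(1/k,k)$. For small $s$ we have $sK_1\subset I_1$, and $sK_2\subset J_n$ for large $n$. By covariance and lower semicontinuity,
\[
\lim_nS_\psi(I_1,J_n)\ge\liminf_{s\to0}S_{\psi\circ\delta_s}(K_1,K_2)\ge S_\omega(K_1,K_2).
\]
Now let $k\to\infty$.
\end{proof}

From now on $\A$ is conformal. A pair of intervals with disjoint closures is M\"obius equivalent to $((-t,0),(1,\infty))$ for a unique $t>0$. For $(I_1,J_n)$ we have $\ln t=\ln(1/\epsilon_n)+O(1)$. In the vacuum state put
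\[
F_\A(t)=\MI(\A(-t,0):\A(1,\infty)),\qquad S_{\A,\B}(t)=S_\omega((-t,0),(1,\infty)).
\]
Th.\ 1.1 of \cite{X3} states that $F_\A(t)<\infty$ for every conformal net and every $t$. So equation (1) of \cite{X2} can be written
\begin{equation}\label{diff}
S_{\A,\B}(t)=F_\A(t)-F_\B(t).
\end{equation}
The next theorem defines the invariant which governs the growth of these functions.

\begin{theorem}\label{dual}
Let $\A$ be a conformal net with central charge $c$. Then $\hat\A$ is a conformal net. Its central charge $\hat c_\A$ equals $c$ if $\A$ is strongly additive, and satisfies $1\le\hat c_\A<c$ otherwise.
\end{theorem}

For the trivial net we put $\hat c=0$.

\begin{theorem}\label{rate}
Let $\A$ be a conformal net and $\B\subset\A$ a subnet.

(1) For every $r>1$, $F_\A(rt)-F_\A(t)$ increases to $\frac{\hat c_\A}6\ln r$ as $t\to\infty$. Hence $F_\A(t)/\ln t\to\hat c_\A/6$.

(2) $S_{\A,\B}(rt)-S_{\A,\B}(t)\to\frac{\hat c_\A-\hat c_\B}6\ln r$, and
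\[
\lim_{n\to\infty}\frac{S_\omega(I_1,J_n)}{\ln(1/\epsilon_n)}=\frac{\hat c_\A-\hat c_\B}6 .
\]
\end{theorem}

\begin{corollary}
(1) $F_\A(t)/\ln t\to c/6$ if and only if $\A$ is strongly additive.

(2) For $c>1$ we have $\hat c_{\Vir_c}=1$. If $\A$ is strongly additive with central charge $c>1$, then its Virasoro subnet satisfies $S_{\A,\Vir_\A}(t)\sim\frac{c-1}6\ln t$.
\end{corollary}
\begin{proof}
Only $\hat c_{\Vir_c}=1$ needs proof. On the real line, $\Vir_c$ embeds in the $U(1)$ current net, preserving localization and the vacuum state (\S4 of \cite{BS}; see also \S3.2 of \cite{Ta}). Using two bounded intervals we get $F_{\Vir_c}\le F_{U(1)}$. So $\hat c_{\Vir_c}\le1$ by Th.\ \ref{rate}. Th.\ \ref{dual} gives the reverse inequality.
\end{proof}

Now let a compact Lie group $G$ act faithfully and continuously on $\H$ by unitaries which fix $\Omega$ and normalize each $\A(I)$. For $\varphi\in C^\infty(S^1,\R)$ put $\|\varphi\|^2=\int_0^\infty|\widetilde{\varphi'}(p)|^2dp/p$. We say that $G$ is \emph{generated by currents} if there are operators $\J(X,\varphi)$, bilinear in $X\in\mathrm{Lie}(G)$ and $\varphi$, with the following properties.
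\begin{itemize}
\item They are essentially self-adjoint on a common invariant domain containing $\Omega$.
\item For each $X$ the unitaries $W_X(\varphi)=e^{i\J(X,\varphi)}$ satisfy the Weyl relations of a $U(1)$ current. Moreover $\omega(W_X(\varphi))=e^{-|X|^2\|\varphi\|^2/2}$ for some norm $|X|$.
\item $W_X(1)=\exp X$, and $W_X(\varphi)\in\A(I)$ if $\varphi$ is supported in $I$.
\end{itemize}
Examples are the adjoint group of a loop group net and the torus of a lattice net.

\begin{theorem}\label{orb}
As $t\to\infty$, $S_{\A,\A^G}(t)\ge\frac{\dim G}2\ln\ln t-O(1)$. If $G$ is generated by currents, then
\[
S_{\A,\A^G}(t)=\frac{\dim G}2\ln\ln t+O(1).
\]
\end{theorem}

\subsection{Proof of Th.\ \ref{dual}}

Here $T$ and $\H^\infty$ refer to $\A$. The symbols $\hat L_0$, $\hat\H^\infty$ and $\Sm(I)$ refer to the M\"obius net $\hat\A$, and $N=1+\hat L_0$. Test functions are real.

\medskip\noindent\emph{Step 1. There are $V$-equivariant linear maps $\tau$ and $j$, from smooth vector fields and smooth functions on $S^1$ to mutually orthogonal subspaces of $\H$, such that}
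\begin{equation}\label{dec}
T(f)\Omega=\tau(f)+j(f'),\qquad f\in C_c^\infty(\R).
\end{equation}

We recall \S2 of \cite{GLW}. Let $\K$ be the one-particle space of the $U(1)$ current. It is a completion of $C_c^\infty(\R)$ in which $\mathrm{Im}\la f,g\ra$ is a multiple of $\int fg'$. The irreducible M\"obius representation $\K_n$ of lowest weight $n\ge1$ can be realized on $\K$, so that the affine group acts irreducibly and independently of $n$. The standard subspace $\K_n(I)$ of an interval $I\subset\R$ is the closure of $\{f^{(n-1)}:f\in C_c^\infty(I)\}$. For a half-line it does not depend on $n$. The map $f\mapsto f^{(n-1)}$ extends equivariantly to smooth densities of weight $1-n$ on $S^1$. For $n=2$ these are the vector fields, and the extension vanishes on the M\"obius vector fields.

Decompose $\H\ominus\C\Omega=\bigoplus_n\K_n\otimes{\cal M}_n$ under $V$. By the two-point function, $f'\mapsto T(f)\Omega$ extends to a multiple of an isometry on $\K$ which intertwines the affine group. By Schur's lemma $T(f)\Omega=\sum_nf'\otimes v_n$, with fixed $v_n\in{\cal M}_n$.

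By the Bisognano--Wichmann theorem, the Tomita operator of $\hat\A(I)$ acts on this space as $\bigoplus_nS_{n,I}\otimes\theta_n$. Here $S_{n,I}$ is the Tomita operator of $\K_n(I)$, and $\theta_n$ is a conjugation independent of $I$. It fixes $T(f)\Omega$ when $f\in C_c^\infty(I)$ and $I\subset\R$. Taking a half-line gives $\theta_nv_n=v_n$. Taking $I$ bounded then gives $f'\in\K_n(I)$ whenever $v_n\neq0$.

Choose $g\in C_c^\infty(\R)$ equal to $u^2$ on $I$. For $n\ge3$ the functional $\mathrm{Im}\la\cdot,g\ra$ vanishes on $\K_n(I)$. It does not vanish on $f'$ if $\int f\ne0$. Hence $v_n=0$ for $n\ge3$, which proves (\ref{dec}).

\medskip\noindent\emph{Step 2. The maps $\tau$ and $j$ come from local fields.}

For $v\in\H$ let $\|v\|_I\in[0,\infty]$ be the least constant such that
\[
|\la y_1\Omega,y_2v\ra|\le\|v\|_I\,\|N^{1/2}y_1\Omega\|\,\|N^{1/2}y_2\Omega\|,\qquad y_1,y_2\in\Sm(I').
\]
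Let $I$ be bounded and $f\in C_c^\infty(I)$. By (\ref{form}),
\[
|\la T(f)\xi,\eta\ra|\le C_I\|f\|_{C^1}\|(1+P)^{1/2}\xi\|\,\|(1+P)^{1/2}\eta\|
\]
on $\H^\infty$, which is a core for $P$. Extend this in $\eta$ to $y_2\Omega$, and use $T(f)y_2\Omega=y_2T(f)\Omega$. Then extend in $\xi$ to $y_1\Omega$. Since $P\le2\hat L_0$, we obtain $\|T(f)\Omega\|_I\le2C_I\|f\|_{C^1}$.

Choose $p\in\R\setminus\bar I$ and a rotation $\sigma$ with $\sigma(\infty)=p$. Apply the last estimate to the pullback $\sigma^*f$, which is supported in the bounded interval $\sigma^{-1}I$. We get a bound of the same form for $\|\cdot\|_I$ of the vector
\[
V(\sigma)T(\sigma^*f)\Omega=\tau(f)+j\Big(f'-\frac{2f}{u-p}\Big).
\]
Subtract this from (\ref{dec}). Every $g\in C_c^\infty(I)$ is of the form $2f/(u-p)$, so
\[
\|j(g)\|_I\le C\|g\|_{C^1},\qquad\text{and then}\qquad\|\tau(f)\|_I\le C\|f\|_{C^2}.
\]
By covariance such bounds hold for every interval of $S^1$.

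By Lemma \ref{smooth}, $\la y_1\Omega,y_2\tau(f)\ra$ and $\la y_1\Omega,y_2j(g)\ra$ extend to bounded forms $\hat T(f)$ and $\J(g)$ on the domain of $N^{1/2}$. They are Hermitian, being real combinations of rotated stress tensors. They do not change when $I$ is enlarged. So a partition of unity defines them for all test functions on $S^1$, and they are M\"obius covariant.

The $k$-th Fourier mode of either field has form norm $O(1+k^2)$ and shifts the eigenvalues of $\hat L_0$ by $k$. On the $n$-th eigenspace it is therefore an operator of norm $O((1+|k|)^3(1+n))$. Hence the fields are operators preserving $\hat\H^\infty$. They and their commutators with $N$ are bounded by multiples of $N$. By Nelson's commutator theorem they are essentially self-adjoint on every core for $N$.

If $f$ is supported in $I$, then $\hat T(f)y\Omega=y\tau(f)$ for $y\in\Sm(I')$, and these vectors $y\Omega$ form a core. So $\hat T(f)$ is affiliated with $\Sm(I')'=\hat\A(I)$. The same holds for $\J$. Comparing on such a core we also get
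\begin{equation}\label{TJ}
T(f)=\hat T(f)+\J(f')\quad\text{on }\hat\H^\infty,\qquad f\in C_c^\infty(\R).
\end{equation}

\noindent\emph{Step 3. $\hat T$ generates $V$.}

Let $I$ be bounded, $y\in\A(I)$, and let $f\in C_c^\infty(\R)$ equal $1$ near $\bar I$. For small $s$ we have $e^{isT(f)}ye^{-isT(f)}=e^{isP}ye^{-isP}$. Differentiating gives
\[
\la T(f)\xi,y\Omega\ra-\la\xi,yT(f)\Omega\ra=\la P\xi,y\Omega\ra,\qquad\xi\in\hat\H^\infty .
\]
By (\ref{TJ}), $\hat T(1)-T(f)=\hat T(1-f)-\J(f')$, and both terms on the right are affiliated with $\hat\A(I')$. So we may replace $T(f)$ by $\hat T(1)$. As $\hat T(1)\Omega=\tau(1)=0$, we get $\hat T(1)=P$. The conjugates of $\partial_u$ span the M\"obius Lie algebra, so the claim follows by covariance.

\medskip\noindent\emph{Step 4. Conclusion.}

The L\"uscher--Mack theorem (cf.\ \S3 of \cite{FST}) states that a Hermitian local covariant field of dimension two which generates the M\"obius group satisfies the Virasoro relations on its vacuum space. For $\hat T$ the relations then hold on all of $\hat\H^\infty$. Indeed, by a partition of unity we may take both test functions in one interval $I$, and then the difference of the two sides kills $\Omega$ and commutes with $\Sm(I')$. Let $\hat c_\A$ be the central charge.

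This unitary positive energy representation integrates to a projective representation $\hat U$ of $\Diff(S^1)$ (cf.\ \S3.2 of \cite{CKLW}), which extends $V$. The diffeomorphisms with compact support in $I$ are generated by flows supported in $I$. By continuity from outside, $\hat U(\gamma)\in\hat\A(I)$ whenever $\gamma$ is the identity on $I'$.

To prove covariance it suffices, after composing with a M\"obius map, to treat $\gamma$ with $\gamma I=I$. For each interval $K\supset\bar I$ we can write $\gamma=\gamma_1\gamma_2$, with $\gamma_1$ supported in $K$ and $\gamma_2$ the identity on $I$. So $\hat U(\gamma)\hat\A(I)\hat U(\gamma)^*\subset\bigcap_K\hat\A(K)=\hat\A(I)$. The same holds for $\gamma^{-1}$, and $\hat\A$ is conformal.

By (\ref{two}) and (\ref{dec}), $\hat c_\A\le c$, with equality exactly when $j=0$. If $V=U$, then $T(f)\Omega$ has only a component of lowest weight two, so $j=0$. Conversely, if $j=0$ then $T(f)=\hat T(f)$ for $f\in C_c^\infty(\R)$. Cutting off M\"obius vector fields as in Step 3, we see that their flows act in the same way under $U$ and $V$ on $\A(I)\Omega$ for small times. So $V=U$. Thus $\hat c_\A=c$ if and only if $\A$ is strongly additive.

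Finally, if $j\ne0$ then $\J$ is a nonzero Hermitian field of dimension one, local with respect to itself and to $\hat T$. It is therefore a primary $U(1)$ current. Subtracting its Sugawara tensor from $\hat T$ gives a unitary Virasoro field of central charge $\hat c_\A-1$, by the coset construction. Hence $\hat c_\A\ge1$. \qed

\subsection{Proof of Th.\ \ref{rate}}

The main point is the following proposition.

\begin{proposition}\label{key}
Let $\D$ be a nontrivial strongly additive conformal net with central charge $c$. Let $M_x=\D(x,\infty)$ and $0<a<b$. For a matrix subalgebra $R\subset M_0'$ put $\Delta(R)=\MI(M_a:R)-\MI(M_b:R)$, computed in the vacuum. Then
\[
\sup_R\Delta(R)=\frac c6\ln\frac ba .
\]
\end{proposition}

\begin{proof}
All notation refers to $\D$. Fix $d>b$.

\medskip\noindent\emph{Step 1. Energy bounds.}

Let $\V$ be the span of the vectors $w\Omega$ which lie in $\H^\infty$, where $w$ is a unitary localized in a bounded interval. It is invariant under $\Sm(I)$ for bounded $I$, and under $U(\gamma)$ for compactly supported $\gamma$.

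Let $\xi\in\V\otimes\C^k$, and let $X$ be $\M_k$ or $\C1\subset\M_k$. Denote by $D^X(x)$ and $\bar D^X(x)$ the relative entropies $S(\omega_\xi,\omega\otimes\mathrm{tr})$ on $M_x\otimes X$ and on its commutant, where $\mathrm{tr}$ is the normalized trace. We define $T_\xi$ and $\E_\xi$ by summing over the components of $\xi$.

These entropies are finite. Indeed, for a unitary $w\in M_x$ the entropy $S(\omega_{w\Omega},\omega)$ on $M_x$ is the expectation in $w\Omega$ of the modular Hamiltonian, which is a M\"obius generator. Now $\omega_\xi$ is dominated by a multiple of a finite sum of states $\omega_{w\Omega}\otimes\mathrm{tr}$ with $w\Omega$ smooth, and each of these $w$ lies in $M_x$ for very negative $x$. So Th.\ \ref{std}(1),(4) apply. The commutant is treated in the same way.

Apply Th.\ \ref{sum} on $\H\otimes\C^k\otimes\C^k$ to the vector $\xi\otimes e_1$. Use the algebras $M_x\otimes\M_k\otimes1$ or $M_x\otimes1\otimes\M_k$, and as invariant vector $\Omega$ tensored with a maximally entangled vector. The extra factor only adds a constant to one of the entropies. So $D^X$ and $\bar D^X$ satisfy the sum rule. Being monotone they are Lipschitz, and $(\bar D^X)'-(D^X)'=\E_\xi(1)$ almost everywhere.

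In particular $D^X(x)-D^X(y)\le2\pi(y-x)\la\xi,P\xi\ra$ for $x<y$. The left side does not change if we replace $\xi$ by $U(\gamma)\xi$, where $\gamma$ is the identity on $[x,\infty)$. The same argument applies to $\bar D^X$. By Lemma \ref{stretch}, at each point of differentiability
\begin{equation}\label{both}
\E_\xi(1)-\E_\xi(\bar g)\le-(D^X)'(x)\le\E_\xi(g)
\end{equation}
for all profiles with $g=1$ on $[x,\infty)$ and $\bar g=1$ on $(-\infty,x]$.

For $x\in[a,b]$ let $g_x(u)=\min(u_+/x,1)$ and $\bar g_x(u)=\min((d-u)_+/(d-x),1)$. Define
\begin{align}
\Phi^X(\xi)&=D^X(a)-D^X(b)-2\pi\int_a^bdx\int g_x^2\,T_\xi\label{right}\\
&=\bar D^X(a)-\bar D^X(b)+2\pi\int_a^bdx\int(1-g_x^2)\,T_\xi .\label{left}
\end{align}
The two expressions agree by the sum rule. Integrating (\ref{both}) gives
\begin{equation}\label{bounds}
-2\pi\int fT_\xi-\frac c6\|\xi\|^2\ln\frac{d-a}{d-b}\le\Phi^X(\xi)\le\frac c6\|\xi\|^2\ln\frac ba,
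\end{equation}
where $f=\int_a^b(g_x^2+\bar g_x^2-1)dx$. The integrand is supported in $[0,d]$, and its only corner is at $x$. So $f$ has a bounded second derivative, and is a limit in the Sobolev space $H^2$ of functions $f_n\in C_c^\infty(0,d)$. By (\ref{two}), $T(f_n)\Omega$ converges to a vector $\zeta$.

\medskip\noindent\emph{Step 2. Continuity.}

Let $\Y=\D(0,d)'$. By strong additivity $\Y=M_0'\vee M_d$. Regard $y\in\Y^k$ as a column operator from $\H$ to $\H\otimes\C^k$, and put $\|y\|_*=\|y\Omega\|+\|y\zeta\|$. Call $y$ \emph{regular} if $y\Omega\in\V\otimes\C^k$, and then write $\Phi^X(y)=\Phi^X(y\Omega)$. The algebras $\Sm(I)$, for bounded $I$ disjoint from $(0,d)$, generate a strongly dense subalgebra of $\Y$. So the regular columns form a $\|\cdot\|_*$-dense subspace.

For regular $y$, locality gives
\[
\int fT_{y\Omega}=\lim_n\la y\Omega,yT(f_n)\Omega\ra=\la y\Omega,y\zeta\ra .
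\]
So (\ref{bounds}) implies $|\Phi^X(y)|\le C\|y\|_*^2$. For vectors $\xi,\eta$ and $s>0$ we have the identity of vector functionals
\[
\omega_{\xi+\eta}+\omega_{s\xi-\eta/s}=(1+s^2)\omega_\xi+(1+s^{-2})\omega_\eta .
\]
Take $\xi=y\Omega$ and $\eta=z\Omega$, where $y,z$ are regular, $y$ stays in a $\|\cdot\|_*$-bounded set, and $\|z\|_*=s^2$ is small. Apply Th.\ \ref{std}(4) to both sides. The energy term in (\ref{right}) is linear in the functional, so
\[
\Phi^X(y+z)+\Phi^X(sy-z/s)=(1+s^2)\Phi^X(y)+(1+s^{-2})\Phi^X(z)+O(s^2|\ln s|).
\]
The quadratic bound now gives $\Phi^X(y+z)-\Phi^X(y)=O(s^2|\ln s|)$. Hence $\Phi^X$ extends to a $\|\cdot\|_*$-continuous function on $\Y^k$. In particular it is strongly continuous. The extension has the following properties.
\begin{itemize}
\item[(i)] If $\|y\Omega\|=1$, then $\Phi^X(y)\le\frac c6\ln\frac ba$.
\item[(ii)] If $\|y\Omega\|=1$, then $\Phi^{\M_k}(y)-\Phi^\C(y)=\MI(M_a:\M_k)-\MI(M_b:\M_k)\ge0$, computed in the state $y\Omega$.
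\item[(iii)] $\Phi^\C(wy)=\Phi^\C(y)$ for unitary $w\in M_0'\otimes\M_k$.
\item[(iv)] $\Phi^{\M_k}(wy)=\Phi^{\M_k}(y)$ for unitary $w\in M_d\otimes\M_k$.
\end{itemize}
By continuity, Th.\ \ref{std}(5) and Kaplansky's theorem, it is enough to check these for regular $y$, and for $w$ the exponential of a smooth element localized in a bounded interval. Then (i) is (\ref{bounds}), and (ii) is Th.\ \ref{std}(3). By (\ref{right}), $\Phi^\C$ depends only on the restriction of the state to $M_0\otimes1$, which gives (iii). By (\ref{left}), $\Phi^{\M_k}$ depends only on the restriction to $M_b'\otimes1$, which gives (iv).

\medskip\noindent\emph{Step 3. Comparison with $\Delta(R)$.}

For $w\in\Y$ let $[w]$ be the column $(w,0,\dots,0)$. The number $\Phi(w):=\Phi^\C([w])$ does not depend on $k$, and $\Phi(1)=0$.

Let $R\subset M_0'$ be a copy of $\M_k$. Let $\Sigma\in R\otimes\M_k$ be the self-adjoint unitary which exchanges the two factors. The state of $\Sigma[1]\Omega$ on $M_x\otimes\M_k$ is a copy of the vacuum on $M_x\vee R$, for $x>0$. So by (ii), (iii) and (i),
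\[
\Delta(R)=\Phi^{\M_k}(\Sigma[1])\le\frac c6\ln\frac ba .
\]
If $w\in M_d\vee R$ is unitary, then $\Sigma(w\otimes1)\Sigma\in M_d\otimes\M_k$. So by (iv), (ii) and (iii),
\[
\Delta(R)=\Phi^{\M_k}(\Sigma[w])\ge\Phi^\C(\Sigma[w])=\Phi(w).
\]
Choose increasing matrix subalgebras $R_n$ which generate $M_0'$. By strong additivity every unitary of $\Y$ is a strong limit of unitaries in the algebras $M_d\vee R_n$. Hence
\begin{equation}\label{low}
\sup_R\Delta(R)\ge\Phi(w)\qquad\text{for every unitary }w\in\Y .
\end{equation}

\noindent\emph{Step 4. A nearly optimal unitary.}

Let $e>0$. Choose a smooth $q>0$, equal to $u+e$ on $[0,d]$ and to $1$ off a compact set, with $\int(q^{-2}-1)=0$. The compactly supported diffeomorphism $\gamma$ with $\gamma'=q^{-2}$ agrees on $[0,d]$ with a M\"obius map $\sigma$. So $w=U(\gamma)^*U(\sigma)$ lies in $\Y$, and $\xi=w\Omega=U(\gamma)^*\Omega$ lies in $\V$. By (\ref{schw}), $2\pi T_\xi=\frac c6q''/q$. This vanishes on $[0,d]$.

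For $x\in[a,b]$ let $\bar g$ equal $1$ on $(-\infty,x]$ and $q/q(x)$ on $[x,\infty)$. Then
\[
\E_\xi(\bar g)=2\pi\int_{-\infty}^xT_\xi+\frac c{6q(x)^2}\int_x^\infty(qq')'=2\pi\int_{-\infty}^xT_\xi-\frac c{6(x+e)}.
\]
Also $\int g_x^2T_\xi=\int_x^\infty T_\xi$. So (\ref{both}) and (\ref{right}) give $\Phi(w)\ge\frac c6\ln\frac{b+e}{a+e}$. Insert this in (\ref{low}) and let $e\to0$.
\end{proof}

We can now prove Th.\ \ref{rate}.

Ad (1): Apply Prop.\ \ref{key} to $\D=\hat\A$, as Th.\ \ref{dual} allows. Then $M_x=\A(x,\infty)$, and the algebras $C_t=\A(-t,0)$ increase to $M_0'$. Take $a=1/r$ and $b=1$, so that
\[
\Delta(C_t):=\MI(M_a:C_t)-\MI(M_b:C_t)=F_\A(rt)-F_\A(t).
\]
We argue as in \S3.2 of \cite{KF}. For a matrix subalgebra $R\subset C_t$ write $C_t=R\otimes Q$. By Th.\ \ref{std}(3),
\[
\MI(M_x:C_t)+\MI(R:Q)=\MI(M_x\vee R:Q)+\MI(M_x:R),\qquad x>0,
\]
and all terms are finite. The first term on the right decreases with $x$, so $\Delta(R)\le\Delta(C_t)$. Exhausting $C_t$ by matrix subalgebras gives $\Delta(C_t)=\sup_{R\subset C_t}\Delta(R)$. Thus $\Delta(C_t)$ increases with $t$ and is at most $\frac{\hat c_\A}6\ln r$.

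Let $R\subset M_0'$ be any matrix subalgebra. Since the algebras are type III factors, $R=vR_0v^*$ for some $R_0\subset C_1$ and some unitary $v\in M_0'$. Choose unitaries $v_n\in C_n$ converging strongly to $v$. The vector states of $v_n^*\Omega$ on $M_x\vee R_0$ converge in norm. So $\Delta(v_nR_0v_n^*)\to\Delta(R)$ by Th.\ \ref{std}(5), and $\lim_t\Delta(C_t)\ge\Delta(R)$. By Prop.\ \ref{key} the limit is $\frac{\hat c_\A}6\ln r$.

Summing the increments along $t=2^n$ and using monotonicity of $F_\A$, we get $F_\A(t)/\ln t\to\hat c_\A/6$.

Ad (2): Apply (1) to $\A$ and to $\B$, and use (\ref{diff}). If $\B$ is trivial then $F_\B=0$. \qed

\subsection{Proof of Th.\ \ref{orb}}

Let $m=\dim G$, and let $\alpha$ denote the action of $G$, which commutes with the M\"obius group. On $\A(-t,0)\otimes\A(1,\infty)$ put $\omega_g=\omega\circ(\id\otimes\alpha_g)$ and $\bar\omega=\int_G\omega_g\,dg$. By invariance of Haar measure,
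\[
S_{\A,\A^G}(t)=S(\omega_g,\bar\omega)\qquad\text{for every }g\in G .
\]
Constants below do not depend on $t$, which is large.

\medskip\noindent\emph{The lower bound.} We construct commuting observables which estimate $g$.

The action on $\A(1,2)$ is faithful. By the Peter--Weyl theorem and the descending chain condition for closed subgroups, there are linearly independent self-adjoint $a_1,\dots,a_k\in\A(1,2)$ with $\alpha_g(a_j)=\sum_i\pi(g)_{ij}a_i$, where $\pi$ is a faithful real representation. By the Reeh--Schlieder theorem, $b\mapsto(\omega(ba_j))_j$ maps the self-adjoint part of $\A(-2,-1)$ onto $\R^k$. Choose $b_i$ there with $\omega(b_ia_j)=\delta_{ij}$. Then $\omega_g(b_ia_j)=\pi(g)_{ij}$.

Let $n=\lfloor\ln t/(k^2\ln4)\rfloor$. Divide the integers $0\le l<k^2n$ into $k^2$ sets of size $n$, one for each pair $(i,j)$. Let $Z_{ij}$ be the average of $\delta_{4^l}(b_ia_j)$ over the set belonging to $(i,j)$. These operators lie in $\A(-t,0)\vee\A(1,\infty)$. They are self-adjoint and commute by locality. The mean of the matrix $Z$ in the state $\omega_g$ is $\pi(g)$.

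The covariance in $\omega_g$ of two terms $l<l'$ is a vacuum covariance of uniformly bounded operators. One is localized in $\{|u|<2\cdot4^l\}$ and the other in $\{|u|>4^{l'}\}$. The cluster theorem of \cite{FJ} bounds such a covariance by a constant times the norms and the cross ratio of the two intervals, which is $O(4^{l-l'})$. So the joint distribution $\nu_g$ of $Z$ in $\omega_g$ satisfies $\int|z-\pi(g)|^2d\nu_g(z)\le C/n$.

Let $\bar\nu=\int\nu_g\,dg$. Apply the Gibbs variational inequality to the measures $dg\,d\nu_g(z)$ and $dg\,d\bar\nu(z)$ and the function $-n|z-\pi(g)|^2$. This gives
\[
S_{\A,\A^G}(t)\ge\int_GS(\nu_g,\bar\nu)\,dg\ge-C-\ln\sup_z\int_Ge^{-n|z-\pi(g)|^2}dg .
\]
Since $\pi$ embeds the compact $m$-manifold $G$, the supremum is $O(n^{-m/2})$. This proves the lower bound.

\medskip\noindent\emph{The upper bound.} Let $\chi$ be smooth, equal to $0$ on $(-\infty,\frac13]$ and to $1$ on $[\frac23,\infty)$. Put $\varphi(u)=\chi(u)+\chi(-1-u/t)$. Then $\varphi=0$ near $[-t,0]$ and $\varphi=1$ near $[1,\infty]$. Also $|\widetilde{\varphi'}(p)|\le C\min(tp,1,1/p)$, so $\|\varphi\|^2\le C\ln t$. Since $W_X(\varphi)=W_X(1)W_X(\varphi-1)$, the vector $\xi_X=W_X(\varphi)^*\Omega$ induces the state $\omega_{\exp X}$.

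Let $B$ be the ball $|X|\le(\ln t)^{-1/2}$. The Haar measure $v$ of $\exp B$ is comparable to $(\ln t)^{-m/2}$. Let $\beta$ be the probability measure on $B$ induced by Haar measure, and put $\rho=\int|\xi_X\ra\la\xi_X|\,d\beta(X)$. The state $\omega_\rho$ induced by $\rho$ satisfies $\bar\omega\ge v\omega_\rho$. By Th.\ \ref{std}(2),(1),
\[
S_{\A,\A^G}(t)\le-\ln v+\int S(\omega_{\exp X},\omega_\rho)\,d\beta(X)\le-\ln v-\mathrm{Tr}\,\rho\ln\rho .
\]
It remains to bound the entropy of $\rho$. Let $\H_n$ be the span of the vectors $\J(X,\varphi)^l\Omega$ with $l<n$. These are polynomial in $X$, so $\dim\H_n\le n^m$. For $X\in B$ the operator $\J(X,\varphi)$ is Gaussian in the vacuum, with variance at most $C$. By Taylor's formula,
\[
\mathrm{dist}(\xi_X,\H_n)^2\le\frac{\|\J(X,\varphi)^n\Omega\|^2}{(n!)^2}\le\frac{(2C)^n}{n!}.
\]
So the weights $p_n$ of $\rho$ on $\H_{n+1}\ominus\H_n$, $n\ge0$, sum to $1$ and satisfy $p_n\le(2C)^n/n!$. Therefore
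\[
-\mathrm{Tr}\,\rho\ln\rho\le\sum_np_n\big(m\ln(n+1)-\ln p_n\big),
\]
which is bounded independently of $t$. \qed

\end{document}
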